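\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\F{{\mathbb F}}
\def\II{{\mathbb I}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\K{{\mathbf K}}
\def\KL{{\mathsf D}}

\title[Delayed feedback with local channel knowledge]{On the degrees of freedom of delayed feedback with local channel knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
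This paper studies a basic question about broadcasting with outdated channel state information: How much of its benefit remains when each receiver knows only its own channel? A multi-antenna transmitter serves one static receiver and one mobile receiver, whose fading is fed back too late to predict anything. If the fading is also revealed to the static receiver at no cost, the sum degrees of freedom are known to be $3/2$. Earlier work on the cost of channel knowledge evaluated particular schemes. We remove the assumption and determine the entire degrees of freedom region under fast fading, over all codes. The sum drops to $4/3$, and the static receiver keeps a full degree of freedom only if the mobile receiver gets none. For real fading which is constant over blocks of $L$ symbols, we exhibit a polygon and prove that it is the degrees of freedom region if and only if the Kakeya maximal conjecture holds in $\R^{L+1}$. Some consequences for larger networks are also given.
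\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines what delayed feedback is worth in a broadcast channel whose receivers are not told each other's channels. The precise model appears in Section \ref{se:main}, but its essential features are easy to describe. A transmitter sends symbols $x$ and $x'$ from two antennas. A \emph{static} receiver has a fixed channel, and a \emph{mobile} receiver has a fading channel. After a change of basis, and ignoring noise, they observe respectively
\[
x \qquad \text{and} \qquad \rho x + x'.
\]
The coefficient $\rho$ is drawn afresh at each channel use. The mobile receiver knows it at once, and the transmitter learns it only afterward. Each receiver wants its own message. The \emph{degrees of freedom} (DoF) $d_1$ and $d_2$ are the two rates, measured in units of the single-user capacity as the power tends to infinity.

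Without feedback, $d_1+d_2 \le 1$, by a theorem of Davoodi and Jafar \cite{DJ}. Maddah-Ali and Tse \cite{MAT} discovered that completely outdated feedback can increase the DoF of a broadcast channel, and Maleki, Jafar, and Shamai \cite{MJS} showed how to achieve $(d_1,d_2)=(1,1/2)$ in the channel above. The transmitter first sends $x=u$ and $x'=v+w$, where $u$ and $v$ are meant for the static receiver and $w$ for the mobile one. Having learned $\rho$, it sends $\eta=\rho u+v$ to both. The mobile receiver subtracts $\eta$ and finds $w$. The static receiver computes $v=\eta-\rho u$. The sum $3/2$ is optimal \cite{MJS,TMTPS}, and larger networks with such \emph{hybrid} feedback have been studied in \cite{ATS,LTA}.

In the last step of this scheme the static receiver uses $\rho$, a coefficient of somebody else's channel. The works just cited permit this by assuming that all receivers know all channels. We call this \emph{global} channel knowledge, and we speak of \emph{local} channel knowledge when each receiver knows only its own. The distinction matters because $\rho$ is needed to the same precision as a data symbol. One could spend a third channel use on sending $x=\rho$. The mobile receiver can cancel this signal and so can be given another symbol through $x'$, which leads to $(d_1,d_2)=(2/3,2/3)$. The overheads of specific delayed feedback schemes have been computed, for instance in \cite{XAJ,KC}. But such computations leave open whether the cost is necessary. A code might compress the coefficients, hide them in useful data, or align interference in a nonlinear way which the static receiver need not undo. The outer bounds of \cite{MAT,MJS,TMTPS} cannot decide this, as they begin by giving one receiver everything the other observes. We know of no earlier converse which separates local from global knowledge in this channel.

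Our main result, Theorem \ref{th:fast}, settles the question. With local channel knowledge, the DoF region is exactly
\[
2d_1+d_2 \le 2, \qquad d_1+2d_2 \le 2.
\]
This holds for real or complex fading, for any number of transmit antennas beyond one, and even if the channel outputs are fed back as well. In particular, delayed feedback is of no use to the mobile receiver when the static receiver has a full degree of freedom. In a network with at least two static receivers, and no more mobile receivers than static ones, we find that the feedback does not increase the sum DoF at all (Theorem \ref{th:many}).

When the fading is constant over blocks of $L$ symbols, one coefficient serves $L$ equations, and the scheme above yields a larger polygon. Whether this polygon is optimal turns out to be a question of harmonic analysis. For real fading we prove in Theorem \ref{th:block} that it is optimal if and only if the Kakeya maximal conjecture holds in dimension $L+1$. Each partial Kakeya estimate gives an outer bound, and Wolff's estimate \cite{Wolff} is enough to show that local knowledge is strictly worse than global knowledge for every finite $L$. A recent preprint \cite{OAI} proves the conjecture in dimension three, which gives the exact region for $L=2$.

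The converse has two ingredients. The first is the backward decomposition used by Gelfand and Pinsker \cite{GP} for broadcast channels with a deterministic component. Feedback can enlarge the capacity region of such channels \cite{BW}, because the future of one output then depends on the present noise of the other. We show that the static receiver pays for this dependence out of its own rate. The second ingredient is an entropy inequality which limits what the dependence can buy. When there is no dependence and $L=1$, it is a single-letter form of the aligned image sets bound of \cite{DJ}. We derive it from a maximal inequality by the duality between entropy and functional inequalities, as in \cite{CC}. Entropic and randomness-theoretic forms of the Kakeya problem have appeared before in \cite{DW,GR}. Our argument relies on the presence of a static receiver, and it does not determine the region when both receivers are mobile.

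Section \ref{se:main} gives the definitions and states the results, and it closes with an informal account of the converse. The entropy inequality is proved in Section \ref{se:entropy} and applied to codes in Section \ref{se:outer}. Section \ref{se:codes} goes in the opposite direction, turning arrangements of lines into codes, and completes the proofs. Two facts about maximal functions are left to the appendix.

\section{Setup and main results} \label{se:main}

Throughout, $\F$ is $\R$ or $\CC$, and $\beta \in \{1,2\}$ is its real dimension. Let $\Lambda \subset \F$ be the integers or the Gaussian integers, and let $\II=[0,1)^\beta \subset \F$. For $y \in \F^L$, let $\lfloor y\rfloor \in \Lambda^L$ be the point with $y-\lfloor y \rfloor \in \II^L$. We write $|y|$ for the Euclidean norm and $\|y\|$ for the largest absolute value of a real coordinate. For a set, $|\cdot|$ denotes Lebesgue measure or cardinality. A \emph{standard Gaussian} vector has independent centered Gaussian entries of variance one, circularly symmetric if $\F=\CC$.

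Entropy, differential entropy, mutual information, and relative entropy are denoted by $H$, $h$, $I$, and $\KL$, with natural logarithms. We use their standard properties, for which see \cite{EK}. The letter $C$ denotes finite constants which may depend on the dimensions and on the exponent $p$ introduced below, but not on the power or the code. Finally,
\[
\ell(P) := \tfrac{\beta}{2}\log P.
\]

\subsection{The channel}

We are given a number of antennas $M \ge 2$ and a coherence time $L \ge 1$. In block $t$ the transmitter sends a matrix $X_t \in \F^{M \times L}$, whose first row we call $U_t$. The static and mobile receivers get
\[
S_t = U_t+N_t \qquad \text{and} \qquad Y_t = G_tX_t+Z_t,
\]
where the row vectors $G_t \in \F^M$ and $N_t,Z_t \in \F^L$ are independent standard Gaussians, independent across blocks. Since $G_t$ is isotropic, there is no loss in taking the static channel to be the first coordinate vector. The mobile receiver observes $O_t:=(G_t,Y_t)$. The static receiver observes $S_t$ and nothing else.

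A code with $n$ blocks and rates $(R_1,R_2)$ has independent messages $W_1$ and $W_2$, with $W_k$ uniform on a set of size $\lceil e^{nLR_k}\rceil$. The transmitter may also use an independent random variable $\Omega$. The input $X_t$ is any measurable function of $(W_1,W_2,\Omega,S_{<t},O_{<t})$, subject to
\[
\sum_{t=1}^n \E|X_t|^2 \le nLP.
\]
The message $W_1$ is estimated from $S_{1:n}=(S_1,\ldots,S_n)$, and $W_2$ from $O_{1:n}$. The capacity region $\mathcal C(P)$ is the closure of the set of rate pairs for which the error probabilities can be made to vanish as $n \to \infty$.

\begin{definition}
The \emph{DoF region} $\D_L$ is the set of all limits of $(R_1^j,R_2^j)/\ell(P_j)$, where $P_j \to \infty$ and $(R_1^j,R_2^j) \in \mathcal C(P_j)$.
\end{definition}

This is a closed set. We will compare it with the polygon
\[
\Delta_L := \left\{(d_1,d_2) \in \R_+^2 : (L+1)d_1+d_2 \le L+1, \ \ d_1+2d_2 \le 2\right\},
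\]
whose vertices are $(0,0)$, $(1,0)$, $(0,1)$, and
\begin{align}
\left(\frac{2L}{2L+1},\frac{L+1}{2L+1}\right). \label{eq:vertex}
\end{align}
If the static receiver were told $G_{1:n}$, the first constraint would be replaced by $d_1 \le 1$, and the vertex \eqref{eq:vertex} by $(1,1/2)$; see \cite{MJS,TMTPS}.

\subsection{Fast fading}

For $L=1$ we have a complete answer, and its proof uses no outside result on the Kakeya problem.

\begin{theorem} \label{th:fast}
Let $L=1$, and let $\F$ be $\R$ or $\CC$. Then $\D_1=\Delta_1$, and so the sum DoF equal $4/3$. Moreover, for $P \ge 3$ every $(R_1,R_2) \in \mathcal C(P)$ satisfies
\[
2R_1+R_2 \le 2\ell(P)+2\log\log P + C, \qquad R_1+2R_2 \le 2\ell(P)+C.
\]
\end{theorem}

\begin{remark}
The codes which achieve $\Delta_L$ use two antennas and no output feedback, and they work along every sequence $P \to \infty$. Hence Theorem \ref{th:fast} is unchanged if only the fading is fed back, or if one defines the DoF by full limits in $P$.
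\end{remark}

\subsection{Block fading and the Kakeya maximal conjecture}

A \emph{$\delta$-tube} in $\R^{L+1}$ is the $\delta$-neighborhood of a unit line segment. For a function $f$ on $\R^{L+1}$ and a direction $e$ in the unit sphere $\mathbb S^L$, the Kakeya maximal function $f^*_\delta(e)$ is the supremum of the averages of $|f|$ over $\delta$-tubes with direction $e$; see \cite{Bourgain}. For $1<p \le L+1$, let $\K(p)$ be the following statement: For each $\epsilon>0$ there is $C_\epsilon<\infty$ such that
\[
\|f^*_\delta\|_{L^p(\mathbb S^L)} \le C_\epsilon\, \delta^{1-(L+1)/p-\epsilon}\|f\|_{L^p(\R^{L+1})}, \quad \text{for all } f \text{ and all } \delta \in (0,1].
\]
The \emph{Kakeya maximal conjecture} in $\R^{L+1}$ is the statement $\K(L+1)$.

\begin{theorem} \label{th:block}
Let $\F=\R$ and $L \ge 1$.
\begin{enumerate}[(i)]
\item We have $\Delta_L \subset \D_L$, and every point of $\D_L$ satisfies $d_1 \le 1$ and $d_1+2d_2 \le 2$.
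\item If $\K(p)$ holds, then every point of $\D_L$ satisfies
\[
p\,d_1+d_2 \le p+\frac{L+1-p}{L}.
\]
\item We have $\D_L=\Delta_L$ if and only if the Kakeya maximal conjecture holds in $\R^{L+1}$.
\end{enumerate}
\end{theorem}

Wolff \cite{Wolff} proved $\K((L+3)/2)$ for every $L$. Using this in (ii) excludes $(1,1/2)$, which is the only point with $d_1+d_2=3/2$ allowed by (i).

\begin{corollary}
Let $\F=\R$ and $L \ge 1$. If $(1,d_2) \in \D_L$, then $d_2 \le \frac12-\frac{1}{2L}$. In particular, the sum DoF are strictly less than $3/2$.
\end{corollary}

\begin{remark}
The preprint \cite{OAI} proves $\K(3)$ in $\R^3$. Combined with Theorem \ref{th:block}, it gives $\D_2=\Delta_2$ for real fading, with sum DoF $7/5$. No other statement in this paper depends on \cite{OAI}. For $L \ge 3$, the formula $\D_L=\Delta_L$ is established here only as an equivalent form of the conjecture.
\end{remark}

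\subsection{Several receivers}

Now let $L=1$, and suppose there are $q$ static and $m$ mobile receivers. The static receivers have fixed channels, which are linearly independent unit vectors in $\F^M$. The mobile receivers have independent fading, and each observes only its own fading and output. All noises and messages are independent, and all observations are fed back as before.

\begin{theorem} \label{th:many}
For each static receiver $j$, every point of the DoF region satisfies
\[
\sum_{k \text{ mobile}} d_k \le \max(m,2)\,(1-d_j).
\]
Consequently, if $q \ge \max(m,2)$, the sum DoF equal $q$.
\end{theorem}

For $q=2$ and $m=1$ the sum DoF are thus $2$, whereas $9/4$ is achievable with global knowledge \cite{ATS,LTA}. For $q=1$ and $m=2$ the bound reads $2d_1+d_2+d_3 \le 2$. By Theorem \ref{th:fast} and time sharing, it describes the region exactly in the range $d_1 \ge 2/3$. With global knowledge one can instead achieve $(1,2/5,2/5)$; see again \cite{ATS,LTA}.

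\subsection{Ideas of the proof of the converse}

Return to the notation of the introduction, now with $x,x' \in \F^L$. An input is a line $\{(s,sx+x') : s \in \F\}$ in $\F^{L+1}$. The static receiver sees its direction. The mobile receiver sees one random point on it, namely the point with $s=\rho$. For the static receiver to have a high rate, the direction must be spread out even when the other message is fixed. For the mobile receiver to have a high rate, the random point must lie in a small set determined by its message. The two demands together ask for a small set containing lines in most directions.

With feedback, the small set may also depend on what is sent later. So we condition on the future outputs of the static receiver. These may depend on the present fading, and the conditioning therefore tilts its law. If the tilt has relative entropy $J$, one should picture the random point as confined to a fraction $\lambda=e^{-J}$ of each line. The Kakeya maximal conjecture says that a set which contains such a fraction of a line in every direction has relative volume at least about $\lambda^{L+1}$. Thus $J$ nats of information about the fading should buy at most $(L+1)J$ nats of rate. This is Proposition \ref{pr:entropy}.

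It remains to ask how large $J$ can be. Whatever the static receiver's signal reveals about the fading, once the messages are given, is entropy which carries no message. Lemma \ref{le:budget} makes this exact and shows that the tilts of all the blocks, and of all the mobile receivers, are paid from a single budget proportional to $1-d_1$. This gives $d_2 \le (L+1)(1-d_1)$.

\section{An entropy inequality for tilted fading} \label{se:entropy}

\subsection{A lattice maximal function}

It is convenient to rescale so that tubes have width of order one, the size of the noise. For $u \in \Lambda^L$, $b \in \F^L$, and a measurable $\varphi : \II \times \F^L \to [0,\infty)$, define
\[
\T(u,b) := \{(s,y) \in \II \times \F^L : \|y-su-b\| \le 3\}, \qquad \M\varphi(u) := \sup_{b \in \F^L}\int_{\T(u,b)}\varphi.
\]
For an integer $Q \ge 1$ let $B_Q=\{u \in \Lambda^L : \|u\| \le Q\}$. Let $\Gamma_p(Q)$ be the least constant such that
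\[
\sum_{u \in B_Q}(\M\varphi(u))^p \le \Gamma_p(Q)\int \varphi^p, \quad \text{for all } \varphi.
\]
It is finite by H\"older's inequality. The next lemma is proved in Appendix \ref{ap:maximal}.

\begin{lemma} \label{le:maximal}
{\ }
\begin{enumerate}[(a)]
\item If $L=1$, then $\Gamma_2(Q) \le C\log(2Q)$.
\item If $\F=\R$ and $1<p\le L+1$, then $\K(p)$ holds if and only if for each $\epsilon>0$ there is $C_\epsilon<\infty$ with $\Gamma_p(Q) \le C_\epsilon Q^{L+1-p+\epsilon}$ for all $Q$.
\end{enumerate}
\end{lemma}

For $0<\sigma \le L+1$, set
\[
\kappa_p(\sigma) := \sum_{j=0}^\infty 2^{-\sigma j}\,\Gamma_p(2^j).
\]

\subsection{The inequality}

The point of the following proposition is that $V$ may depend on the fading and the noise in any way.

\begin{proposition} \label{pr:entropy}
Let $p>1$ and $0<\sigma \le L+1$, with $\kappa_p(\sigma)<\infty$. Let $X$ be a square-integrable random element of $\F^{M \times L}$ with first row $U$. Let $G,Z,N$ be standard Gaussians such that $X,G,Z,N$ are independent, and set $S=U+N$ and $Y=GX+Z$. Let $V$ be any random variable with $J:=I(G,Z;V,X)<\infty$. Then
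\[
I(V;G,Y)+h(S|V)-h(N) \le \frac{\beta L+\sigma}{2}\log(1+\E|X|^2)+pJ+\log\kappa_p(\sigma)+C.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first pass to the discrete variables $\bar U=\lfloor U\rfloor$ and $\bar Y=\lfloor GX\rfloor$. They are square-integrable and so have finite entropy. The second moments of $S-\bar U$ and $\bar Y-\lfloor Y\rfloor$ are at most $C$. Hence
\begin{align}
h(S|V) \le H(\bar U|V)+h(S-\bar U) \le H(\bar U|V)+C, \label{eq:quantS}
\end{align}
and, since $\bar Y$ is a function of $(G,X)$,
\[
I(X;Y|G,V) \ge I(\bar Y;Y|G,V) \ge H(\bar Y|G,V)-H(\bar Y-\lfloor Y\rfloor) \ge H(\bar Y|G,V)-C.
\]
We also have
\[
h(Y|G,V) = I(X;Y|G,V)+h(Z)-I(Z;V,X|G),
\]
and $h(Y|G) \le h(Z)+\frac{\beta L}{2}\log(1+\E|X|^2)$ because $\E|GX|^2=\E|X|^2$. Substituting into $I(V;G,Y)=I(V;G)+h(Y|G)-h(Y|G,V)$ gives
\begin{align}
I(V;G,Y) \le \frac{\beta L}{2}\log(1+\E|X|^2)+I(V;G)-H(\bar Y|G,V)+I(Z;V,X|G)+C. \label{eq:quantY}
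\end{align}

Next write $G=(g,G')$, where $g$ is the first entry, and let $V'=(V,G')$. By the independence of $g$ and $G'$,
\begin{align*}
H(\bar U|V)+I(V;G) &= H(\bar U|V')+I(g;V')+I(G';V,\bar U), \\
J &= I(G';V,X)+I(g;V',X)+I(Z;V,X|G).
\end{align*}
Note that $I(G';V,\bar U) \le I(G';V,X)$ and $\E\log(1+\|\bar U\|) \le \frac12\log(1+\E|X|^2)+C$. In view of \eqref{eq:quantS}, \eqref{eq:quantY}, and $p>1$, it suffices to prove
\begin{align}
H(\bar U|V')+I(g;V')-H(\bar Y|g,V') \le p\,I(g;V',X)+\sigma\,\E\log(1+\|\bar U\|)+\log\kappa_p(\sigma)+C. \label{eq:core}
\end{align}

\textbf{Step 2.} We prove \eqref{eq:core} conditionally on almost every value of $V'$. In this step and the next, all laws, expectations, and entropies are conditional on that value. Then $GX=gU+b$, where $b$ is a function of $X$. Let $\gamma$ denote both the standard Gaussian law on $\F$ and its density. Since $I(g;V') \le J<\infty$, the pair $(g,\bar Y)$ has a density $f$ with respect to the product of $\gamma$ and counting measure on $\Lambda^L$, and
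\[
\E\log f(g,\bar Y) = \KL(\mathrm{Law}(g)\,\|\,\gamma)-H(\bar Y|g).
\]
For $u \in \Lambda^L$ define
\[
F(u) := \sup\left\{\int_\F f(s,\lfloor sa+b\rfloor)^{1/p}\gamma(s)\,ds : a,b \in \F^L, \ \lfloor a\rfloor=u\right\}.
\]
Apply the Donsker--Varadhan inequality to the conditional law of $g$ given $X$, with the test function $s \mapsto \frac1p\log f(s,\lfloor sU+b\rfloor)$. After averaging over $X$ we obtain
\[
\E\log f(g,\bar Y) \le p\,\E\,\KL(\mathrm{Law}(g|X)\,\|\,\gamma)+\E\log F(\bar U)^p.
\]
On the other hand, Jensen's inequality gives
\[
H(\bar U)+\E\log\frac{F(\bar U)^p}{(1+\|\bar U\|)^{\sigma}} \le \log\sum_{u \in \Lambda^L}\frac{F(u)^p}{(1+\|u\|)^{\sigma}}.
\]
Add these two inequalities. The averages over $V'$ of the two relative entropy terms are $I(g;V')$ and $I(g;V',X)$. Thus \eqref{eq:core} follows once we show that
\begin{align}
\sum_{u \in \Lambda^L}\frac{F(u)^p}{(1+\|u\|)^{\sigma}} \le C\kappa_p(\sigma). \label{eq:sum}
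\end{align}

\textbf{Step 3.} For $k \in \Lambda$, let $\gamma_k=\sup_{k+\II}\gamma$ and
\[
\varphi_k(s,y) := \big(f(k+s,\lfloor y\rfloor)\,\gamma(k+s)\big)^{1/p}, \qquad (s,y) \in \II \times \F^L.
\]
Then $\int\varphi_k^p \le 1$. If $\lfloor a\rfloor=u$ and $s \in \II$, then $\|s(a-u)\| \le 2$. So the lattice cube containing $(k+s)a+b$ lies within distance $3$ of $su+ka+b$. This cube has volume one, and $\varphi_k(s,\cdot)$ is constant on it. Therefore
\[
\int_{k+\II}f(s,\lfloor sa+b\rfloor)^{1/p}\gamma(s)\,ds \le \gamma_k^{1-1/p}\int_{\T(u,ka+b)}\varphi_k \le \gamma_k^{1-1/p}\,\M\varphi_k(u).
\]
As $\sum_k\gamma_k^{1-1/p}<\infty$, Minkowski's inequality yields $\sum_{u \in B_Q}F(u)^p \le C\,\Gamma_p(Q)$. The weight $(1+\|u\|)^{-\sigma}$ is at most $1$ on $B_1$ and at most $2^{-\sigma(j-1)}$ on $B_{2^j}\setminus B_{2^{j-1}}$. Summing over $j$ and using $\sigma \le L+1$ proves \eqref{eq:sum}.
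\end{proof}

\section{Proof of the outer bounds} \label{se:outer}

Fix $P \ge 3$ and a sequence of codes with rates $(R_1,R_2)$ and vanishing error probabilities. The terms $o(n)$ below come from Fano's inequality. We write $h(N)$ for the common value of $h(N_t)$.

\subsection{The cost of revealing the fading}

Let
\[
\Pi_t := (W_1,W_2,\Omega,G_{<t},Z_{<t},N_{<t}).
\]
This determines $X_t$, $S_{<t}$, and $O_{<t}$, and it is independent of $(G_t,Z_t,N_t)$. Define
\[
A := h(S_{1:n}|\Pi_1)-n\,h(N).
\]
This is the entropy of the static receiver's signal which is explained neither by $\Pi_1$ nor by its own noise.

\begin{lemma} \label{le:budget}
We have $A=\sum_{t=1}^n I(G_t,Z_t;S_{>t},\Pi_t,N_t)<\infty$.
\end{lemma}

\begin{proof}
Let $a_t=h(S_{t:n}|\Pi_t)$ and $a_{n+1}=0$. The power constraint gives $a_t<\infty$. Given $\Pi_t$, the output $S_t$ is a translate of $N_t$. Hence
\[
a_t = h(N)+h(S_{>t}|\Pi_t,N_t) = h(N)+I(G_t,Z_t;S_{>t}|\Pi_t,N_t)+a_{t+1}.
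\]
By backward induction every term is finite. Sum over $t$, and use the independence of $(G_t,Z_t)$ and $(\Pi_t,N_t)$.
\end{proof}

\subsection{The first bound} \label{se:first}

\begin{proposition} \label{pr:first}
For $p>1$ and $0<\sigma \le L+1$,
\[
pR_1+R_2 \le p\,\ell(P)+\frac{\sigma}{2L}\log P+\frac1L\log\kappa_p(\sigma)+C.
\]
\end{proposition}

\begin{proof}
We may assume $\kappa_p(\sigma)<\infty$. The static receiver decodes from $S_{1:n}$ alone; this is where local knowledge enters. Since $h(S_{1:n}|W_1,W_2) \ge h(S_{1:n}|\Pi_1)$, we have
\begin{align}
nLR_1 \le I(W_1;S_{1:n}|W_2)+o(n) \le h(S_{1:n}|W_2)-n\,h(N)-A+o(n). \label{eq:R1}
\end{align}
By the power constraint, it follows that
\begin{align}
nLR_1 \le nL\,\ell(P)+Cn-A+o(n). \label{eq:R1b}
\end{align}

Let $V_t=(W_2,O_{<t},S_{>t})$. By the chain rule,
\begin{align*}
I(W_2;O_{1:n}) &\le \sum_t I(W_2,O_{<t};O_t) = \sum_t I(V_t;O_t)-\sum_t I(S_{>t};O_t|W_2,O_{<t}), \\
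h(S_{1:n}|W_2) &= \sum_t h(S_t|W_2,S_{>t}) = \sum_t h(S_t|V_t)+\sum_t I(O_{<t};S_t|W_2,S_{>t}).
\end{align*}
The last sums in the two lines are equal (this is Csisz\'ar's identity), because each expands to $\sum_{r<t}I(O_r;S_t|W_2,O_{<r},S_{>t})$. They are finite, because
\[
h(S_t|V_t) \ge h(S_t|\Pi_t,S_{>t}) = a_t-h(S_{>t}|\Pi_t)>-\infty.
\]
Add $nLR_2 \le I(W_2;O_{1:n})+o(n)$ to \eqref{eq:R1} to get
\[
nL(R_1+R_2) \le \sum_t\big[I(V_t;G_t,Y_t)+h(S_t|V_t)-h(N)\big]-A+o(n).
\]

Let $J_t=I(G_t,Z_t;V_t,X_t)$. The pair $(V_t,X_t)$ is a function of $(S_{>t},\Pi_t)$, so Lemma \ref{le:budget} gives $\sum_tJ_t \le A$. Apply Proposition \ref{pr:entropy} in each block, and use the concavity of the logarithm:
\begin{align}
nL(R_1+R_2) \le n\left(L\,\ell(P)+\frac{\sigma}{2}\log P+\log\kappa_p(\sigma)+C\right)+p\sum_tJ_t-A+o(n). \label{eq:R12}
\end{align}
Here $p\sum_tJ_t-A \le (p-1)A$. Adding $p-1$ times \eqref{eq:R1b} cancels this term. Divide by $nL$ and let $n \to \infty$.
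\end{proof}

\subsection{The second bound}

The next bound remains true with global knowledge, and its DoF form is known \cite{MJS,TMTPS}. We include a proof which covers our model.

\begin{proposition} \label{pr:second}
We have $R_1+2R_2 \le 2\ell(P)+C$.
\end{proposition}

\begin{proof}
Let $\Theta_t=(W_2,S_{<t},O_{<t})$. Since $(G_t,Z_t,N_t)$ is independent of $(W_1,\Theta_t,X_t)$,
\begin{align*}
nLR_1-o(n) &\le I(W_1;S_{1:n},O_{1:n}|W_2) \le \sum_t I(X_t;S_t,Y_t|\Theta_t,G_t), \\
nLR_2-o(n) &\le \sum_t I(\Theta_t;Y_t|G_t) \le nL\,\ell(P)+Cn-\sum_t I(X_t;Y_t|\Theta_t,G_t).
\end{align*}
Dropping the index $t$, it suffices to show that $I(X;S,Y|\Theta,G) \le 2I(X;Y|\Theta,G)+C$. Obtain $\tilde G$ from $G$ by replacing its first entry $g$ with an independent copy $\tilde g$, and let $\tilde Y=\tilde GX+\tilde Z$ with fresh noise. Then
\[
I(X;S,Y|\Theta,G) \le I(X;Y,\tilde Y|\Theta,G,\tilde g)+I(X;S|Y,\tilde Y,\Theta,G,\tilde g).
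\]
The first term is at most $2I(X;Y|\Theta,G)$, because $Y$ and $\tilde Y$ are conditionally independent given $(X,\Theta,G,\tilde g)$, and $(X,\Theta,\tilde G,\tilde Y)$ has the same law as $(X,\Theta,G,Y)$. For the second, note that
\[
S-\frac{Y-\tilde Y}{g-\tilde g} = N-\frac{Z-\tilde Z}{g-\tilde g}.
\]
So this term is at most $\frac{\beta L}{2}\E\log(1+2|g-\tilde g|^{-2})$, which is finite.
\end{proof}

\subsection{Proof of Theorem \ref{th:many}}

Fix a static receiver $j$, and rotate so that its channel is the first coordinate vector. Call its output $S_t$. Include the messages and noises of the other static receivers in $\Omega$, so that the transmitter can simulate their feedback. Enlarge $\Pi_t$ to contain the messages, past fading, and past noises of all the mobile receivers, and define $A$ as before. For a mobile receiver $k$, let
\[
J^k_t := I(G^k_t,Z^k_t;W_k,O^k_{<t},S_{>t},X_t).
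\]
Lemma \ref{le:budget} holds with $(G_t,Z_t)$ replaced by the whole family $(G^k_t,Z^k_t)_k$. The members of this family are independent, so the information about the family is at least the sum of the informations about its members. Thus
\[
\sum_k\sum_tJ^k_t \le A.
\]
The proofs of \eqref{eq:R1b} and \eqref{eq:R12} apply to each pair $(j,k)$. Take $p=2$ and $\sigma=1/\log P$. By Lemma \ref{le:maximal}(a),
\begin{align}
\kappa_2(\sigma) \le C\sum_{i \ge 0}(i+1)2^{-\sigma i} \le C(\log P)^2. \label{eq:kappa}
\end{align}
Summing \eqref{eq:R12} over $k$ gives
\[
n\Big(mR_j+\sum_kR_k\Big) \le nm\big(\ell(P)+2\log\log P+C\big)+(2-m)A+o(n).
\]
If $m \ge 2$, drop the term in $A$. If $m=1$, add \eqref{eq:R1b}. This proves the first claim. If $q \ge \max(m,2)$, it follows that the mobile receivers have at most $q\min_j(1-d_j) \le \sum_j(1-d_j)$ DoF in total. So the sum DoF are at most $q$, and zero forcing to the static receivers attains this. \hfill\qedsymbol

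\section{Constructing codes from Kakeya configurations} \label{se:codes}

We now show that any small set which contains a portion of a line in every direction produces a code. Lines through a common point will give $\Delta_L$. A counterexample to the Kakeya maximal conjecture would give more.

\subsection{A coding theorem}

\begin{definition}
A \emph{$(Q,\lambda)$-configuration} is a Borel set $E \subset \II \times \F^L$ with the following property. For each $u \in B_Q$ there are $b(u) \in \F^L$ and a Borel set $\Sigma(u) \subset \II$ with $|\Sigma(u)| \ge \lambda$, such that
\begin{align}
(s,y) \in E \quad \text{whenever } s \in \Sigma(u) \text{ and } \|y-su-b(u)\| \le 1. \label{eq:config}
\end{align}
\end{definition}

\begin{proposition} \label{pr:code}
Let $\alpha \ge 0$ and $r>0$. Suppose that, along a sequence $Q \to \infty$, there are $(Q,\lambda)$-configurations $E$ with
\[
\lambda \ge Q^{-\beta\alpha-o(1)}, \qquad |E| \le Q^{\beta(L-r)+o(1)}.
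\]
Then
\[
\left(\frac{2L}{2L+\alpha},\frac{r}{2L+\alpha}\right) \in \D_L.
\]
If the sequence contains all large integers, this point is approached along every sequence $P \to \infty$.
\end{proposition}

\begin{proof}
We may assume $\|b(u)\| \le Q$. Indeed, reduce $b(u)$ modulo $Q\Lambda^L$, and replace $E$ by the set of $(s,y)$ such that $\|y\| \le 4Q$ and $(s,y+a) \in E$ for some $a \in Q\Lambda^L$. This preserves \eqref{eq:config} and multiplies $|E|$ by at most $9^{\beta L}$. Let $\theta=\log Q$, with $Q$ large.

\textbf{Step 1.} We first dispose of the noise. In each block the first two antennas send $\theta^3x$ and $\theta^3x'$, where $\|x\|,\|x'\| \le CQ$, and the others are silent. The power is then at most $P_Q:=C\theta^6Q^2$, and $\ell(P_Q)=(\beta+o(1))\log Q$. Let $g_1,g_2$ be the first two fading coefficients, and let $\rho=g_1/g_2$. Call the block \emph{good} if $\theta^{-1} \le |g_1|,|g_2| \le \theta$ and $|N|,|Z| \le \theta$. This has probability $1-o(1)$.

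In a good block $|\rho| \le \theta^2$. Dividing their outputs by $\theta^3$ and $\theta^3g_2$, the receivers obtain $x$ and $\rho x+x'$ with errors of norm less than $1/2$. If $x \in B_Q$ and $x'=0$, the mobile receiver can divide by $\theta^3g_1$ instead, and both receivers recover $x$ exactly. We call this a \emph{common block}. It conveys one of at least $Q^{\beta L}$ values.

\textbf{Step 2.} We next describe one \emph{round}. Set
\[
\nu_1=\lceil\theta^5/\lambda\rceil, \qquad \nu_2=\left\lfloor \frac{Q^{\beta L}}{\theta|E|}\right\rfloor \ge Q^{\beta r-o(1)}.
\]
All three terminals share two random tables, with all entries independent. The first lists $s_1,\ldots,s_{\nu_1}$, uniform on $\{s \in \F : \|s\| \le 2\theta^2\}$. The second lists $(\tau_w,z_w)$ for $w=1,\ldots,\nu_2$, uniform on $\II \times Q\II^L$.

The data are $(u,v) \in B_Q \times B_Q$ for the static receiver and $w \in \{1,\ldots,\nu_2\}$ for the mobile one. The transmitter sends one block, with
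\[
x=u, \qquad x'=v+\tau_wu+z_w.
\]
Suppose the block is good. The static receiver recovers $u$. The mobile receiver knows $\rho$ and obtains
\[
y=(\rho+\tau_w)u+v+z_w+\xi, \qquad \|\xi\|<1/2.
\]
After learning $\rho$, the transmitter finds the first index $i$ such that
\[
s:=\rho+\tau_w-s_i \in \Sigma(u).
\]
Each index succeeds independently with probability at least $\lambda/(16\theta^4)$, so some index succeeds except with probability $e^{-\theta/16}$. (If none does, take $i=1$.) Writing $[\,\cdot\,]$ for a nearest point of $\Lambda^L$, the transmitter forms
\[
\eta=v+[s_iu-b(u)] \in \Lambda^L.
\]
Since $\|\eta\| \le C\theta^2Q$, the pair $(i,\eta)$ takes at most $Q^{\beta(L+\alpha)+o(1)}$ values.

Suppose that both receivers are given $(i,\eta)$. The static receiver computes $v=\eta-[s_iu-b(u)]$. For the mobile receiver, observe that $y-z_w-\eta$ differs from $su+b(u)$ by $\xi$ plus a rounding error, and so by at most $1$ in the norm $\|\cdot\|$. By \eqref{eq:config}, the condition
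\begin{align}
(\rho+\tau_{w'}-s_i, \ y-z_{w'}-\eta) \in E \label{eq:test}
\end{align}
holds for $w'=w$. For $w' \neq w$, the entry $(\tau_{w'},z_{w'})$ is independent of $(\rho,y,s_i,\eta)$, and so \eqref{eq:test} has probability at most $|E|/Q^{\beta L}$. By a union bound, some $w' \neq w$ satisfies \eqref{eq:test} with probability at most $1/\theta$. Thus the mobile receiver identifies $w$ with probability $1-o(1)$.

\textbf{Step 3.} Fix an integer $k$. Run $k$ rounds, and then deliver the $k$ pairs $(i,\eta)$ in
\[
k'=\lfloor k(L+\alpha)/L\rfloor+1
\]
common blocks, which suffice for large $Q$. With independent uniform data, this procedure has error probability $o(1)$ as $Q \to \infty$, and we may fix tables for which this is true. By Fano's inequality, the mutual informations between the data and their estimates are at least $(2kL-o(1))\beta\log Q$ and $(kr-o(1))\beta\log Q$ for the two receivers.

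Repeating the procedure defines a discrete memoryless channel from the pair of data to the pair of estimates. Independent random outer codes, with each receiver treating the other's data as noise, achieve these two mutual informations with vanishing error probability. Each repetition takes $(k+k')L$ channel uses. Hence
\[
\left(\frac{2kL}{(k+k')L},\frac{kr}{(k+k')L}\right) \in \D_L,
\]
and we let $k \to \infty$. For the last claim, given $P$ use the largest $Q$ with $P_Q \le P$, noting that $\log P_{Q+1}/\log P_Q \to 1$, and let $k$ grow slowly with $P$.
\end{proof}

\begin{corollary} \label{co:inner}
For $\F=\R$ or $\CC$ and every $L$, we have $\Delta_L \subset \D_L$.
\end{corollary}

\begin{proof}
Take $b(u)=0$, $\Sigma(u)=Q^{-1}\II$, and $E=Q^{-1}\II \times \{y : \|y\| \le 3\}$. This is a $(Q,Q^{-\beta})$-configuration of measure $6^{\beta L}Q^{-\beta}$. Proposition \ref{pr:code}, with $\alpha=1$ and $r=L+1$, gives the vertex \eqref{eq:vertex} along every sequence $P \to \infty$. Serving one receiver alone gives $(1,0)$ and $(0,1)$, and time sharing gives the rest.
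\end{proof}

\subsection{Proof of Theorem \ref{th:fast}}

Use Proposition \ref{pr:first} with $p=2$ and $\sigma=1/\log P$, together with \eqref{eq:kappa}. This gives the first rate bound, and Proposition \ref{pr:second} is the second. They imply $\D_1 \subset \Delta_1$, and Corollary \ref{co:inner} is the reverse inclusion. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{th:block}}

Part (i) follows from Corollary \ref{co:inner}, \eqref{eq:R1b}, and Proposition \ref{pr:second}. If $\K(p)$ holds, Lemma \ref{le:maximal}(b) shows that $\kappa_p(\sigma)<\infty$ for $\sigma>L+1-p$. Divide the bound of Proposition \ref{pr:first} by $\ell(P)=\frac12\log P$, let $P \to \infty$, and let $\sigma \downarrow L+1-p$ to get (ii). The case $p=L+1$ proves that the conjecture implies $\D_L=\Delta_L$.

Now set $p=L+1$ and suppose that $\K(p)$ fails. We will find a point of $\D_L$ outside $\Delta_L$. By Lemma \ref{le:maximal}(b), there are $\epsilon>0$ and a sequence $Q \to \infty$ along which we can find Borel functions $\varphi \ge 0$ with
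\[
\int\varphi^p=1, \qquad \sum_{u \in B_Q}(\M\varphi(u))^p \ge Q^\epsilon.
\]

\textbf{Step 1.} We first replace $\varphi$ by a set. For $c \in \{3,4\}$ let $\psi_c(s,y)=\int_{\|z\| \le c}\varphi(s,y+z)\,dz$. For each $u \in B_Q$ choose $b(u)$ such that the function $\chi_u(s):=\psi_3(s,su+b(u))$ satisfies $\int_\II\chi_u \ge \frac12\M\varphi(u)$. By H\"older's inequality, $\int_\II\chi_u^p \le C$ and $\int\psi_4^p \le C$. Since $p \ge 2$, the values of $\chi_u$ outside $[Q^{-1},Q]$ contribute at most $C/Q$ to its integral. Setting $\Sigma_\mu(u)=\{s \in \II : \chi_u(s) \ge \mu\}$, we obtain
\[
\M\varphi(u) \le \frac{C}{Q}+C\sum_\mu\mu\,|\Sigma_\mu(u)|,
\]
where $\mu$ ranges over the $O(\log Q)$ powers of two in $[1/(2Q),Q]$. Note that $|B_Q|Q^{-p} \to 0$. So for one of these $\mu$ we have
\[
\sum_{u \in B_Q}\mu^p|\Sigma_\mu(u)|^p \ge Q^{\epsilon-o(1)}.
\]
The terms with $|\Sigma_\mu(u)|<Q^{-2}$ contribute at most $|B_Q|Q^{-p}$. Sort the others dyadically by $|\Sigma_\mu(u)|$. We find $\lambda \in [Q^{-2}/2,1]$ such that $\U:=\{u \in B_Q : |\Sigma_\mu(u)| \ge \lambda\}$ satisfies
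\[
|\U|\,(\lambda\mu)^p \ge Q^{\epsilon-o(1)}.
\]
Let $E_0=\{\psi_4 \ge \mu\}$. If $\|y-su-b(u)\| \le 1$, then $\psi_4(s,y) \ge \chi_u(s)$. Hence $E_0$ satisfies \eqref{eq:config} for each $u \in \U$, with $\Sigma(u)=\Sigma_\mu(u)$. By Markov's inequality,
\[
|E_0| \le C\mu^{-p} \le |\U|\,\lambda^pQ^{-\epsilon+o(1)}.
\]

\textbf{Step 2.} We next fill in the missing directions. If $a$ is uniform on $B_{2Q}$, a given point of $B_Q$ lies in $\U+a$ with probability $|\U|/|B_{2Q}|$. By a union bound, some collection of
\[
\left\lceil\frac{|B_{2Q}|}{|\U|}\log(2|B_Q|)\right\rceil
\]
translates $\U+a$ covers $B_Q$. The shear $(s,y) \mapsto (s,y+sa)$ preserves measure and adds $a$ to the slope of each line. So the union $E$ of the corresponding shears of $E_0$ is a $(Q,\lambda)$-configuration, and
\[
|E| \le \lambda^pQ^{L-\epsilon+o(1)}.
\]

\textbf{Step 3.} Pass to a subsequence along which $\lambda=Q^{-\alpha+o(1)}$ for some $\alpha \in [0,2]$. Proposition \ref{pr:code} applies with $r=p\alpha+\epsilon$. The point $(d_1,d_2) \in \D_L$ which it provides satisfies
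\[
p\,d_1+d_2 = \frac{2Lp+p\alpha+\epsilon}{2L+\alpha} = p+\frac{\epsilon}{2L+\alpha}.
\]
As $p=L+1$, this point is not in $\Delta_L$. \hfill\qedsymbol

\appendix

\section{The lattice maximal function} \label{ap:maximal}

This appendix proves Lemma \ref{le:maximal}. Part (a) is C\'ordoba's argument \cite{Cordoba}, which works equally well over $\CC$. Part (b) is a change of scale.

\subsection{Proof of (a)}

Choose any intercepts $b_u$, and write $\T_u=\T(u,b_u)$. If $(s,y) \in \T_u \cap \T_{u'}$, then $\|s(u-u')+b_u-b_{u'}\| \le 6$. Hence
\[
|\T_u \cap \T_{u'}| \le C(1+\|u-u'\|)^{-\beta}.
\]
The lattice $\Lambda$ has rank $\beta$, so the Gram matrix of the functions $(1_{\T_u})_{u \in B_Q}$ has row sums at most $C\log(2Q)$. This bounds its operator norm, and therefore
\[
\sum_{u \in B_Q}\Big(\int_{\T_u}\varphi\Big)^2 \le C\log(2Q)\int\varphi^2.
\]
Take the supremum over the intercepts. \hfill\qedsymbol

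\subsection{Proof of (b)}

Let $\delta=1/Q$. The formula $f(s,w)=\varphi(s,Qw)$ identifies the functions $\varphi$ with the nonnegative functions $f$ supported in the slab $[0,1) \times \R^L$, and $\int\varphi^p=Q^L\int f^p$. For $u \in B_Q$, let $e_u$ be the unit vector parallel to $(1,u/Q)$. The set $\T(u,b)$ becomes a parallelepiped with direction $e_u$, length of order one, and cross-section a cube of side $6\delta$.

Fix $C_0$, depending only on $L$, so large that the caps $\{e \in \mathbb S^L : |e-e_u| \le C_0\delta\}$, $u \in B_Q$, cover the set $\Xi$ of directions of the vectors $(1,a)$ with $\|a\| \le 1$. These caps have measure comparable to $Q^{-L}$ and bounded overlap. Let $e$ lie in the cap of $u$. Each of the parallelepipeds with direction $e_u$ is covered by boundedly many $\delta$-tubes with direction $e$. The part of any such tube inside the slab is covered by boundedly many of the parallelepipeds. Thus $\M\varphi(u)$ and $f^*_\delta(e)$ are comparable, and
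\[
\frac1C\,Q^L\int_\Xi(f^*_\delta)^p \le \sum_{u \in B_Q}(\M\varphi(u))^p \le C\,Q^L\int_{\mathbb S^L}(f^*_\delta)^p.
\]
The second inequality shows that $\K(p)$ implies the stated bound on $\Gamma_p$.

Conversely, by the first inequality, that bound gives the estimate of $\K(p)$ with $\Xi$ in place of $\mathbb S^L$, for $f$ supported in the slab. A general $f$ is the sum of its restrictions $f_j$ to the integer translates of the slab. A tube meets boundedly many of these, so $(f^*_\delta)^p \le C\sum_j((f_j)^*_\delta)^p$, and the estimate extends to all $f$. Finitely many rotations of $\Xi$ cover the sphere. Finally, every $\delta \in (0,1]$ is within a factor two of some $1/Q$, and changing $\delta$ by such a factor changes $f^*_\delta$ by at most a constant factor. \hfill\qedsymbol

\end{document}
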